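\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\esf}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hg}{\widehat{g}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Bernstein problem in the group of Euclidean motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Bernstein problem in the universal cover
$\widetilde{E}(2)=\R^2\rtimes\R$ of the group of motions of the plane, for
every left invariant metric: the entire minimal graphs over $\R^2$ form an
explicit three-parameter family. More generally, we classify the complete
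minimal surfaces that are transverse to the vertical direction, and those that
are stable and have subexponential area growth. We also obtain a half-space
theorem and a maximum principle at infinity for vertical planes, and we show
that two properly embedded minimal surfaces at positive distance from each
other are invariant under a line of translations.
\end{abstract}

\section{Introduction.}

In this paper we combine the Gauss--Bonnet formula with correctors of the kind
used in periodic homogenization, in order to find all the entire minimal graphs
in $\widetilde{E}(2)$. Up to scaling, this group with an arbitrary left
invariant metric is the space $X=\R^2\times\R$, with coordinates $p=(x,y)$ and
$z$, and with the metric
\[
ds^2=c\,(\cos z\,dx+\sin z\,dy)^2+c^{-1}(-\sin z\,dx+\cos z\,dy)^2+dz^2
\]
for some $c\geq 1$; see~\cite{MP1}. Horizontal translations are isometries of
$X$, and so are the screw motions that rotate $p$ by an angle $t$ and add $t$
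to $z$. The metric is flat if $c=1$, and has negative scalar curvature
otherwise. Let
\[
h(\psi)=\sqrt{c\sin^2\psi+c^{-1}\cos^2\psi},\qquad S(\psi)=\int_0^\psi h .
\]

\begin{definition}
A \emph{rippled plane} is a surface of $X$ with equation
\[
r\,(x\cos\theta+y\sin\theta)+\nu\,S(z-\theta)=b,
\]
where $r,\nu,\theta,b$ are constants, $r\geq0$ and $r^2+\nu^2=1$.
\end{definition}

Rippled planes are minimal (Assertion~\ref{a1}). Among them are the horizontal
planes ($r=0$) and the vertical planes ($\nu=0$).

\begin{theorem}\label{main}
Let $\Sigma$ be a complete, connected minimal surface immersed in $X$, with
unit normal field $N$. Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(a)] The function $\langle N,\partial_z\rangle$ does not change sign.
\item[(b)] $\Sigma$ is stable and has subexponential area growth.
\end{enumerate}
Then $\Sigma$ is a rippled plane.
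\end{theorem}

For $c=1$ this follows from the theorems of Osserman~\cite{Os} and of
Fischer-Colbrie and Schoen~\cite{FS}. The situation is different in
$\mathbb{H}^2\times\R$ and in Heisenberg space, where entire minimal graphs
come in infinite dimensional families, by the work of Nelli and
Rosenberg~\cite{NR} and of Fern\'andez and Mira~\cite{FM}. As far as we know,
the Bernstein problem in $X$ was open for every $c>1$. In that case
$\partial_z$ is not a Killing field, so a graph is not a priori stable. Nor do
we assume the gradient bounds or the minimizing properties that are usual for
periodic variational problems, as in Moser and Struwe~\cite{MS} or Caffarelli
and de la Llave~\cite{CL}.

Zang~\cite{Za} proved that a connected, properly immersed minimal surface
without boundary on one side of a horizontal plane of $X$ is a horizontal
plane. Moya~\cite[Remark~9]{Mo} pointed out that for vertical planes neither a
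half-space theorem nor a maximum principle at infinity was known. Item~3 below
provides both.

\begin{corollary}\label{cor}
\mbox{}
\begin{enumerate}
\item The entire minimal graphs $z=u(x,y)$ in $X$ are exactly those of the
functions
\[
u(x,y)=\theta+S^{-1}\bigl(a(x\cos\theta+y\sin\theta)+b\bigr),
\qquad a,b,\theta\in\R .
\]
\item Every entire minimal graph $x=u(y,z)$, and every component of an
area-minimizing boundary in $X$, is a rippled plane.
\item Let $\cP$ be a non-horizontal rippled plane, with parameters
$r,\nu,\theta$, and let $w=x\cos\theta+y\sin\theta+\frac{\nu}{r}S(z-\theta)$.
Let $M$ be a connected, properly immersed minimal surface on which $w$ is
bounded below. If $\partial M=\emptyset$, then the image of $M$ is a horizontal
translate of $\cP$. Otherwise, $\inf_Mw=\inf_{\partial M}w$.
\item Two connected, properly embedded minimal surfaces without boundary at
positive distance from each other are rippled planes.
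\end{enumerate}
\end{corollary}

\begin{remark}
We do not decide whether the growth hypothesis in (b) can be removed, nor
whether item~4 holds for disjoint surfaces at distance zero.
\end{remark}

Throughout, $B(t)$ is the intrinsic ball of radius $t$ around a fixed point of
a surface, and \emph{subexponential area growth} means that
$t^{-1}\log\mathrm{Area}(B(t))\to0$ as $t\to\infty$.

Let us describe the proof. The horizontal Killing fields define a
quasiconformal Gauss map $G\colon\Sigma\to\esf^2$, which is constant only on
rippled planes. Each of (a), (b) bounds the area covered by $G$ in terms of the
Dirichlet energy of a cutoff function. For surfaces of quadratic area growth
this would finish the proof, much as in the arguments with bounded Killing
fields of Manzano, P\'erez and Rodr\'{\i}guez~\cite{MPR} and of Meeks and
P\'erez~\cite{MP2}. We deduce quadratic growth from the following classical
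inequality of Fiala and Hartman (see~\cite{Ha} and~\cite[Chapter~4]{SST}),
following the method of Pogorelov~\cite{Po}, Colding and Minicozzi~\cite{CM}
and Castillon~\cite{Ca}.

\begin{theorem}\label{fiala}
On a complete, connected, noncompact smooth Riemannian surface with Gaussian
curvature $K$, for almost every $t>0$,
\[
\mathrm{Length}(\partial B(t))\leq
\int_0^t\Bigl(2\pi-\int_{B(s)}K\Bigr)\,ds .
\]
\end{theorem}

That method depends on the size of the constants, and in the induced metric
these deteriorate as $c$ grows. We therefore apply Theorem~\ref{fiala} to
another metric on $\Sigma$, which is flat when $\Sigma$ is a rippled plane and
for which the constants, after averaging, do not depend on $c$. Its
construction (Assertion~\ref{a4}) is the main step.

\section{Proof of Theorem~\ref{main} and Corollary~\ref{cor}.}

\noindent\emph{Proof of Theorem~\ref{main}.}
We may assume that $\Sigma$ is not a horizontal plane. The function $z$ is
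harmonic in $X$ and $|\mathrm{Hess}\,z(N,N)|\leq C|\nabla^\Sigma z|^2$, so
$|\Delta_\Sigma z|\leq C|\nabla^\Sigma z|^2$. Hence $\Sigma$ is noncompact and,
by~\cite{HW}, the critical points of $z|_\Sigma$ are isolated. We call them
\emph{poles}. Let
\[
\nu=\langle N,\partial_z\rangle,\qquad r=\sqrt{1-\nu^2}=|dz|,\qquad
f=\bigl(\langle N,\partial_x\rangle,\langle N,\partial_y\rangle\bigr).
\]
Away from the poles write $f=\rho\,(\cos\theta,\sin\theta)$ with $\rho>0$. From
now on $h$ and its derivatives are evaluated at $\psi=z-\theta$. A direct
computation gives
\begin{equation}\label{erm}
h''+h=h^{-3}.
\end{equation}
In an auxiliary Euclidean $\R^3$, which contains the $p$-plane, consider the
vectors
\[
e=(\cos\theta,\sin\theta,0),\quad e^\perp=(-\sin\theta,\cos\theta,0),\quad
e_3=(0,0,1),
\]
\[
G=re+\nu e_3,\qquad \tau=-\nu e+re_3 .
\]
Thus $e^\perp,\tau$ is an orthonormal basis of $G^\perp$. We use the same
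notation for the corresponding functions of $G\in\esf^2$.

Write $dp=\alpha e+\beta e^\perp$. Then $\alpha/h$, $h\beta+h'\alpha$, $dz$ is
an orthonormal coframe of $X$ along $\Sigma$, and $N$ is dual to
$r\alpha/h+\nu\,dz$. In particular, $\rho=r/h$. On $\Sigma$ we have
$r\alpha+\nu h\,dz=0$, so there is a 1-form $\gamma$ with
\begin{equation}\label{gam}
\alpha=-\nu\gamma,\qquad h\,dz=r\gamma,\qquad
dp+h\,dz\,e_3=\beta e^\perp+\gamma\tau .
\end{equation}
The induced metric and its area element are
\begin{equation}\label{ind}
ds^2=h^2\widetilde\beta^{\,2}+h^{-2}\gamma^2,\qquad dA=|\beta\wedge\gamma|,
\qquad\mbox{where } \widetilde\beta=\beta-\nu\frac{h'}{h}\gamma .
\end{equation}
If $G$ is constant, then the relation $r\alpha+\nu h\,dz=0$ integrates to the
equation of a rippled plane. By completeness $\Sigma$ covers this plane, and so
coincides with it. It therefore suffices to prove that $G$ is constant.

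\begin{assertion}\label{a1}
Away from the poles and for a suitable orientation, $d\nu=\rho^2*d\theta$.
Moreover, rippled planes are minimal.
\end{assertion}

\begin{proof}
The form $\rho^2d\theta=f_1df_2-f_2df_1$ does not change if we replace
$\partial_x,\partial_y$ by constant linear combinations $V_1,V_2$ with
determinant one. The metric $g_z$ of each horizontal plane has determinant one.
Hence at a given point we can assume that $V_1,V_2,V_3=\partial_z$ are
orthonormal and $N=rV_1+\nu V_3$. Let $(k_{il})$ be the matrix of
$\frac12\partial_zg_z$, which is traceless at that point. There, for
$i,l\leq2$,
\[
\nabla_{V_i}V_l=-k_{il}V_3,\qquad
\nabla_{V_i}V_3=\nabla_{V_3}V_i=k_{i1}V_1+k_{i2}V_2,\qquad
\nabla_{V_3}V_3=0 .
\]
Take the tangent frame $v_1=V_2$, $v_2=-\nu V_1+rV_3$, and let
$A_{il}=\langle\nabla_{v_i}N,v_l\rangle$. Then $f=(r,0)$ and
\begin{align*}
df_2(v_1)&=A_{11}-\nu k_{22}, & df_2(v_2)&=A_{12}+k_{12},\\
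d\nu(v_1)&=r(A_{12}+k_{12}), & d\nu(v_2)&=r(A_{22}-\nu k_{11}).
\end{align*}
So $d\nu(v_1)=\rho^2d\theta(v_2)$ and
$d\nu(v_2)=-\rho^2d\theta(v_1)+r\,\mathrm{tr}A$. This holds on any surface. It
gives the first statement when $\mathrm{tr}A=0$, and it shows that
$\mathrm{tr}A=0$ when $G$ is constant and $r>0$. Horizontal planes are minimal
because $\mathrm{tr}\,k=0$.
\end{proof}

It follows that $\mathrm{div}(\rho^{-2}\nabla\nu)=0$ where $r>0$. In case (a),
after changing the sign of $N$, the maximum principle gives $\nu\equiv0$ or
$\nu>0$. If $\nu\equiv0$, then $d\theta=0$ and we are done. So in case (a) we
assume $\nu>0$.

Another consequence is that the area measure pulled back by $G$ is
$d\mu=|d\theta\wedge d\nu|=\rho^2|d\theta|^2dA$, and that
\begin{equation}\label{qc}
|dG|^2dA=(h^2+h^{-2})\,d\mu .
\end{equation}
Since $\rho|d\theta|\leq|df|$, the map $G$ is locally Lipschitz across the
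poles. Set $j=1$ in case (a) and $j=0$ in case (b).

\begin{assertion}\label{a2}
The second fundamental form of $\Sigma$ and all its derivatives are bounded.
For every Lipschitz function $\chi$ with compact support,
\begin{equation}\label{key}
\int_\Sigma\chi^2\,d\mu\leq\int_\Sigma r^2h^{4j-2}|\nabla\chi|^2\,dA .
\end{equation}
\end{assertion}

\begin{proof}
If the second fundamental form were unbounded, the usual blow-up at points of
almost maximal curvature would give a complete nonflat minimal surface in
$\R^3$. In case (a) its Gauss map would lie in a closed hemisphere, which is
impossible by~\cite{Os}. In case (b) it would be two-sided and stable, which is
impossible by~\cite{FS}. The higher derivatives are bounded by elliptic
regularity.

In case (b), let $Q$ be the index form. As $f_1,f_2$ are Jacobi functions,
$Q(\chi f_1)+Q(\chi f_2)=\int\rho^2|\nabla\chi|^2$. Also,
$|\nabla(\chi f)|^2=|\nabla(\chi\rho)|^2+\chi^2\rho^2|d\theta|^2$ almost
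everywhere. Thus
$0\leq Q(\chi\rho)=\int\rho^2|\nabla\chi|^2-\int\chi^2d\mu$, which
is~\eqref{key}.

In case (a), the form $\nu^{-1}r^2d\theta$ is the pullback by $G$ of a smooth
form on the open upper hemisphere. Its differential is
$(1+\nu^{-2})\,d\theta\wedge d\nu$, which has constant sign. By Stokes'
theorem,
\[
\int\chi^2(1+\nu^{-2})\,d\mu
\leq2\int|\chi||\nabla\chi|\,\frac{r^2}{\nu}|d\theta|\,dA
\leq\int\chi^2\nu^{-2}d\mu+\int\frac{r^4}{\rho^2}|\nabla\chi|^2dA .
\]
Since $r^4/\rho^2=r^2h^2$, we obtain~\eqref{key}.
\end{proof}

In particular, $|dG|$ is bounded. The first half of the next assertion is in
the spirit of the results on complete multigraphs in~\cite{DH}, and is not
needed for entire graphs.

\begin{assertion}\label{a3}
In case (a), $\Sigma$ is a graph over a convex domain of $\R^2$, and has at
most cubic area growth.
\end{assertion}

\begin{proof}
We have $r\geq1/2$ on a ball of fixed radius around any point where
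$\nu\leq1/2$. The Harnack inequality and the interior gradient estimate for
$\nu$ then give $|d\nu|\leq C\nu$ on $\Sigma$. By Assertion~\ref{a1},
$|d\theta|\leq C\nu$ on $\{\nu\leq1/2\}$. Consider on $\Sigma$ the flat metric
$g_0=|dp|^2=\beta^2+\nu^2\gamma^2\geq C^{-1}\nu^2ds^2$, and let $\Sigma'$ be
its metric completion. These estimates imply:
\begin{enumerate}
\item[(i)] The $g_0$-distance from $q\in\Sigma$ to $\Sigma'-\Sigma$ is at least
$\nu(q)/C$.
\item[(ii)] On $\{\nu\leq1/2\}$, $|d\theta|_{g_0}\leq C$.
\item[(iii)] On $\{\nu\leq1/2\}$, the level curves of $z$ have comparable
lengths in $g_0$ and in $ds^2$, and their $g_0$-curvature is at most $C\nu$.
\end{enumerate}

Fix $q'\in\Sigma'-\Sigma$, a small $\ell>0$, and $q\in\Sigma$ at distance less
than $\ell/20$ from $q'$. By (i) and (ii), along any path from $q$ of
$g_0$-length at most $3\ell$ we have $\nu\leq1/2$, and $\theta$ changes by less
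than $1/100$. Take Cartesian coordinates $(s_1,s_2)$ centered at $p(q)$, along
$e^\perp(q)$ and $e(q)$. Let $\sigma$ be the maximal lift through $q$ of the
segment $\{s_1=0,\,|s_2|<\ell\}$.

By (iii) and completeness, through each point of $\sigma$ there is a level arc
of $z$ that projects to a graph of small slope over $\{|s_1|<\ell\}$. Since $p$
is a local diffeomorphism, these graphs depend strictly monotonically on the
point of $\sigma$. Hence $p$ maps the union $U$ of the arcs diffeomorphically
onto the region between two limit graphs.

If an end of $\sigma$ stops before $|s_2|=\ell$, then that end diverges in
$\Sigma$, and $\nu\to0$ along it by (i). The corresponding arcs have bounded
length, so they also diverge and $\nu\to0$ uniformly on them. By (iii), their
limit graph is a straight segment. It follows that a path from $q$ of
$g_0$-length less than $\ell/2$ cannot leave $U$, and that $p$ maps the
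$g_0$-ball of radius $\ell/2$ around $q$ isometrically onto the intersection of
a disk with at most two half-planes.

Thus $p$ identifies $\Sigma'$ locally with convex subsets of the plane. In
particular $\Sigma'$ is locally compact, so any two of its points are joined by
a shortest path, and this path projects to a straight segment. Therefore $p$ is
injective on $\Sigma$, with convex image $\Omega$.

The metric of $X$ is periodic in $z$ and $\Sigma$ has bounded second
fundamental form. Hence the vertical translates of $\Sigma$ have uniformly
bounded mean curvature, and their unit normals form a vector field on
$\Omega\times\R$ with bounded divergence. Apply the divergence theorem to the
part of $\Omega'\times(-R,R)$ below $\Sigma$, where
$\Omega'\Subset\Omega\cap\{|p|<R\}$ is convex and $R\geq1$. We find that the
area of $\Sigma\cap\{|p|<R,\,|z|<R\}$ is at most $CR^3$. Since $ds^2$ is
comparable to the Euclidean metric, the assertion follows.
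\end{proof}

So $\Sigma$ has subexponential area growth in both cases. Fix a small $r_0>0$,
to be chosen in terms of $c$. In the rest of the proof, $C$ denotes constants
that depend only on $c$, while $C_1$ denotes constants that may also depend on
$r_0$ and $\Sigma$. Norms refer to $ds^2$ unless otherwise indicated.

Choose smooth functions $\eta,\lambda$ of $r$ such that:
\begin{itemize}
\item $0\leq\eta\leq1$, $\eta=0$ for $r\leq r_0$, and $\eta=1$ for
$r\geq2r_0$.
\item $\lambda=\sqrt{1-r^2}$ for $r\leq r_0/2$, $\lambda=1$ for $r\geq r_0$,
$0\leq1-\lambda\leq r^2$ and $|\lambda'|\leq Cr$.
\end{itemize}
Define a 1-form on $\Sigma$ with values in $G^\perp$ by
\begin{equation}\label{E0}
E_0=\Bigl(\beta-\eta\nu\frac{h'}{h}\gamma\Bigr)e^\perp
+\bigl(\lambda+j\eta(h^{-4}-1)\bigr)\gamma\,\tau .
\end{equation}
By~\eqref{ind}, $C^{-1}ds^2\leq|E_0|^2\leq C\,ds^2$. Where $r\leq r_0/2$ we
have $|E_0|^2=|dp|^2$ and, with $\overline G=re$,
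\[
E_0=dp-(\overline G\cdot dp)
\Bigl(\frac{\overline G}{1+|\nu|}+\frac{\nu}{|\nu|}e_3\Bigr).
\]
So $E_0$ extends across the poles as a Lipschitz form.

\begin{assertion}\label{a4}
There is a smooth complete metric $\hg$ on $\Sigma$, with bounded curvature
$\widehat K$ and area form $d\widehat A$, such that
\begin{equation}\label{close}
(1-Cr_0)|E_0|^2\leq\hg\leq(1+Cr_0)|E_0|^2
\end{equation}
and, in the sense of distributions,
\begin{equation}\label{curv}
\widehat K\,d\widehat A=\pm\,d\theta\wedge d\nu+d\omega,\qquad
|\omega|\leq Cr_0|dG|+C_1|dG|^2,
\end{equation}
for some measurable 1-form $\omega$.
\end{assertion}

\begin{proof}
Consider the corrector
\[
P(z,G)=\frac{\eta}{r}\bigl(-\nu h\,e^\perp+j\,h'\,\tau\bigr).
\]
It is a smooth $\R^3$-valued function on $\R\times\esf^2$, periodic in $z$, and
it vanishes for $r\leq r_0$. Along $\Sigma$, $dP=P_z\,dz+P_G(dG)$.
By~\eqref{erm} and~\eqref{gam},
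\[
E_0=dp+h\,dz\,e_3+P_z\,dz+(\lambda-1)\gamma\tau .
\]
Let $Z=P_G(dG)-\eta h\,d\theta\,e_3$. This form vanishes for $r\leq r_0$ and
satisfies $|Z|\leq C_1|dG|$. Adding it to $E_0$ gives
\[
W:=E_0+Z=dp+dP+h\,(dz-\eta\,d\theta)\,e_3+(\lambda-1)\gamma\tau .
\]
Since $dh=h'(dz-d\theta)$,
\[
dW=\bigl((1-\eta)h'\,dz\wedge d\theta-h\,d\eta\wedge d\theta\bigr)e_3
+d\bigl((\lambda-1)\gamma\tau\bigr).
\]
Let $\Pi$ be the orthogonal projection onto $G^\perp$. We have
$|\Pi e_3|=|dz|=r$ and $|d\theta|\leq|dG|/r$. So the first term contributes at
most $Cr_0|dG|$ to $|\Pi\,dW|$, and the second at most $C_1|dG|^2$. The last
term is supported in $\{r\leq r_0\}$. There $\gamma=-\alpha/\nu$ and
$d\alpha=d\theta\wedge\beta$, hence $|d(\gamma\tau)|\leq C|dG|/r$. By the
choice of $\lambda$, the last term is at most $Cr|dG|$. Thus
\begin{equation}\label{dW}
|\Pi\,dW|\leq Cr_0|dG|+C_1|dG|^2 .
\end{equation}

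Choose $\delta>0$ so that $|Z|\leq r_0$ wherever $|dG|\leq2\delta$. Let
$\zeta\in[0,1]$ be a smooth function of $|dG|^2$, equal to $1$ if
$|dG|\leq\delta$ and to $0$ if $|dG|\geq2\delta$. Define
\[
E=E_0+\zeta\,\Pi Z,\qquad \hg=|E|^2 .
\]
As $|E-E_0|\leq r_0$, for small $r_0$ the form $E$ is an isomorphism
$T\Sigma\to G^\perp$, and~\eqref{close} holds. On $\{r\leq r_0/2\}$ the metric
$\hg=|dp|^2$ is smooth and flat. On $\{r\geq r_0/4\}$ all derivatives of $E$
are bounded, by Assertion~\ref{a2}. So $\hg$ is smooth and complete, and
$\widehat K$ is bounded.

We claim that
\begin{equation}\label{tors}
|\Pi\,dE|\leq Cr_0|dG|+C_1|dG|^2 .
\end{equation}
Where $r<r_0$ or $|dG|<\delta$, we have $E=W-\langle Z,G\rangle G$. Then
$\Pi\,dE=\Pi\,dW+\langle Z,G\rangle\wedge dG$, and~\eqref{tors} follows
from~\eqref{dW}. At the remaining points,
$|dE|\leq C_1\leq C_1\delta^{-2}|dG|^2$. This proves the claim.

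Finally, let $u_1,u_2$ be a local positive orthonormal frame of $\esf^2$,
composed with $G$. Put $\varpi=\langle du_1,u_2\rangle$ and
$E=\vartheta^1u_1+\vartheta^2u_2$. Then $\vartheta^1,\vartheta^2$ is a
Lipschitz $\hg$-orthonormal coframe. Its connection form $\widehat\varpi$ is
defined by $d\vartheta^1=\widehat\varpi\wedge\vartheta^2$ and
$d\vartheta^2=-\widehat\varpi\wedge\vartheta^1$. The difference
$\omega=\varpi-\widehat\varpi$ does not depend on the frame, and
\[
\Pi\,dE=-(\omega\wedge\vartheta^2)u_1+(\omega\wedge\vartheta^1)u_2 .
\]
Hence $|\omega|_{\hg}=|\Pi\,dE|_{\hg}$. As distributions,
$d\widehat\varpi=-\widehat K\,d\widehat A$ and
$d\varpi=\pm\,d\theta\wedge d\nu$. Now~\eqref{curv} follows from~\eqref{tors}.
\end{proof}

Let $\widehat d$ be the $\hg$-distance to a fixed point of $\Sigma$. For
$\ve>0$ define
\[
\chi=\exp(-\ve\widehat d\,),\qquad
\cA=\ve^2\int_\Sigma\chi^2\,dA,\qquad
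\cG=\int_\Sigma\chi^2\,d\mu .
\]
Because the area growth is subexponential and $|dG|$ is bounded, $\cA$ and
$\cG$ are finite. For the same reason, we may use $\chi$ in~\eqref{key} and in
integrations by parts against bounded forms.

\begin{assertion}\label{a5}
For a suitable $r_0$ and all sufficiently small $\ve$, $\cA+\cG\leq5\pi$.
\end{assertion}

\begin{proof}
We first show that $h^{-4}$ can be replaced by $1$ on average. Let
\[
D=\ve^2\int_\Sigma\chi^2\eta\,(h^{-4}-1)\,dA .
\]
By~\eqref{erm} and~\eqref{gam},
\[
\eta\,(h^{-4}-1)\,\beta\wedge\gamma=\frac{\eta}{r}h''\,\beta\wedge dz
=-d\Bigl(\frac{\eta}{r}h'\beta\Bigr)+\Theta,\qquad |\Theta|\leq C_1|dG| .
\]
Integrating by parts and using~\eqref{qc}, we get
\begin{equation}\label{D}
|D|\leq C_1\ve^2\int_\Sigma\chi^2(\ve+|dG|)\,dA\leq C_1\ve\,(\cA+\cG).
\end{equation}

Next we estimate the right-hand side of~\eqref{key}. Where $\eta=1$ we have
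$E_0=\widetilde\beta\,e^\perp+h^{-4j}\gamma\,\tau$. Write there
$d\chi=\chi_1\widetilde\beta+\chi_2h^{-4j}\gamma$. By~\eqref{close},
$\chi_1^2+\chi_2^2\leq(1+Cr_0)\ve^2\chi^2$. By~\eqref{ind},
\[
h^{4j-2}|\nabla\chi|^2=h^{4j-4}\chi_1^2+h^{-4j}\chi_2^2
\leq(1+h^{-4})(\chi_1^2+\chi_2^2).
\]
Where $\eta<1$ we have $r\leq2r_0$. So almost everywhere on $\Sigma$,
\[
r^2h^{4j-2}|\nabla\chi|^2\leq\bigl(\eta\,(1+h^{-4})+Cr_0\bigr)\ve^2\chi^2,
\]
and~\eqref{key} gives
\begin{equation}\label{one}
\cG\leq(2+Cr_0)\cA+D .
\end{equation}

Now apply Theorem~\ref{fiala} to $\hg$, multiply by
$4\ve^2\exp(-2\ve t)$ and integrate over $t>0$. By the coarea formula and
Fubini's theorem,
\[
4\ve^2\int_\Sigma\chi^2\,d\widehat A\leq
2\pi-\int_\Sigma\chi^2\widehat K\,d\widehat A .
\]
By~\eqref{E0} and~\eqref{close},
$d\widehat A\geq\bigl(1+j\eta(h^{-4}-1)-Cr_0\bigr)dA$. By~\eqref{curv}
and~\eqref{qc},
\[
-\int_\Sigma\chi^2\widehat K\,d\widehat A
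\leq\cG+C\ve\int_\Sigma\chi^2|\omega|\,dA
\leq\cG+Cr_0(\cA+\cG)+C_1\ve\,\cG .
\]
Therefore
\begin{equation}\label{two}
4\cA+4jD\leq2\pi+\cG+(Cr_0+C_1\ve)(\cA+\cG).
\end{equation}

Choose first $r_0$ and then $\ve$ small. By~\eqref{D}, inequalities
\eqref{one} and~\eqref{two} become
\[
\cG\leq2\cA+\tfrac1{10}(\cA+\cG),\qquad
4\cA\leq2\pi+\cG+\tfrac1{10}(\cA+\cG).
\]
Five times the first plus three times the second gives
$\frac65(\cA+\cG)\leq6\pi$.
\end{proof}

By Assertion~\ref{a5}, the area of $\{\widehat d\leq1/\ve\}$ is at most
$C/\ve^2$ for all small $\ve$. So $\Sigma$ has quadratic area growth. Using
logarithmic cutoff functions in~\eqref{key}, we conclude that $\mu=0$.
By~\eqref{qc}, $G$ is constant, and Theorem~\ref{main} is proved.
\hfill$\Box$

\bigskip
\noindent\emph{Proof of Corollary~\ref{cor}.}
An entire graph $z=u(x,y)$ is complete and satisfies (a). The rippled planes
that are such graphs are those with $\nu\neq0$, and solving their equation for
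$z$ gives item~1.

The components of an area-minimizing boundary are smooth, complete and stable.
They have quadratic area growth, by comparison with the boundaries of
coordinate cubes, so (b) applies. An entire minimal graph $x=u(y,z)$ is such a
boundary, because its translates along the Killing field $\partial_x$ form a
minimal foliation. This proves item~2.

For item~3 we use barriers over large annuli, as do Rosenberg, Schulze and
Spruck~\cite{RSS} in product spaces. After a screw motion we may assume that
$\theta=0$. Then $q=(y,z)$ and $w$ are coordinates on $X$, and translations in
$w$ are isometries. The area of a graph $w=v(q)$ is $\int F(z,\nabla v)\,dq$,
where $F(z,\xi)$ is smooth, periodic in $z$, and has positive definite Hessian
in $\xi$.

Constant functions give minimal graphs, so the part of degree at most one in
the Taylor expansion of $F$ at $\xi=0$ is a null Lagrangian. Subtract it, and
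cut off the cubic remainder outside a small disk. We obtain an integrand $F^*$
which is uniformly convex in $\xi$, quadratic for large $\xi$ and comparable to
$|\xi|^2$. It has the same Euler--Lagrange equation as $F$ where
$|\nabla v|<\kappa$, for some $\kappa>0$.

For $R\geq2$, let $v_R$ minimize $\int F^*$ on the annulus
$\{1\leq|q|\leq R\}$, with boundary values $\ve>0$ on $\{|q|=1\}$ and $0$ on
$\{|q|=R\}$. Then $0\leq v_R\leq\ve$. The $C^{1,\alpha}$ estimates up to the
boundary for uniformly elliptic equations in divergence form~\cite{GT} are
independent of $R$ and of $\ve\leq1$. By interpolation, $|\nabla v_R|<\kappa$
for all $R$ once $\ve$ is small, so the graph of $v_R$ is minimal. Comparison
with $\ve(1-\log|q|/\log R)$ gives $\int|\nabla v_R|^2\leq C/\log R$. Hence
$v_R\to\ve$ locally uniformly as $R\to\infty$.

Translate $M$ so that $\inf_Mw=0$, and suppose that $\inf_{\partial M}w>0$, the
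infimum over the empty set being $+\infty$. We must show that $M$ covers
$\{w=0\}$. If $w$ vanishes at a point of $M$, this follows from the maximum
principle. Otherwise, by properness, we can take $\ve<\inf_{\partial M}w$ so
small that $M$ misses $\{|q|\leq1,\ 0\leq w\leq\ve\}$.

We claim that $w>v_R$ on $M\cap\{1\leq|q|\leq R\}$. If not, $w-v_R$ attains a
nonpositive minimum on this set, at an interior point of $M$ with $1<|q|<R$. By
the maximum principle and properness, the image of $M$ then contains a
translate of the whole graph of $v_R$. This translate has $w\leq0$ over
$\{|q|=R\}$, which is impossible, and the claim follows. Letting $R\to\infty$
we get $w\geq\ve$ on $M$, a contradiction. Item~3 is proved.

For item~4 we follow the barrier argument of Hoffman and Meeks~\cite{HM},
keeping track of area. Let $M_1,M_2$ be the two surfaces, and let $U_i$ be the
closure of the component of $X-M_i$ that does not contain the other one. Choose
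a small $\delta>0$ with $\mathrm{dist}(U_1,U_2)>2\delta$. Minimize the
perimeter in larger and larger balls among the sets $Y$ such that
$U_1\subset Y\subset X-U_2$. A ball $B$ of radius $\delta$ misses $U_1$ or
$U_2$, so one of $Y-B$, $Y\cup B$ is a competitor. Therefore the perimeter of
$Y$ in $B$ is at most the area of $\partial B$.

In the limit we get a set $Y$ that satisfies the same bound and minimizes
perimeter, on compact sets, under the same constraints. In sufficiently small
balls each $U_i$ minimizes perimeter, so the constraints can be dropped there.
Hence $\partial Y$ is a nonempty, smooth, properly embedded minimal surface.

Let $\Sigma$ be a component of $\partial Y$. By the maximum principle, $\Sigma$
either is disjoint from $M_1\cup M_2$ or equals one of the $M_i$. In both cases
it can be pushed to at least one side within the constraints, so it is stable.
The bound on balls of radius $\delta$ shows that $\Sigma$ has at most cubic
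area growth. By Theorem~\ref{main}, $\Sigma$ is a rippled plane.

Each $M_i$ lies on one side of $\Sigma$. If $\Sigma$ is horizontal, then $M_i$
is a horizontal plane by Zang's theorem. Otherwise we apply item~3, replacing
$(\theta,\nu)$ by $(\theta+\pi,-\nu)$ if necessary, which turns $w$ into $-w$
up to a constant. In either case $M_1$ and $M_2$ are rippled planes.
\hfill$\Box$

\end{document}
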